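\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\tr}{tr}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\JJ}{\mathcal J}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem*{note}{Note}
\title{Convergence and divergence of the Fer expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We estimate the convergence radius of the Fer expansion from both sides, and compare it with that of the Magnus expansion.

For unitary evolutions on Hilbert spaces we show that the radius is finite, but strictly greater than the Magnus radius $\pi$.
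The Fer product converges if the integral of the norm of the generator is at most $3.15$, and it diverges for a smooth generator for which this integral is $11.342\ldots$.
Without unitarity the comparison is reversed: divergence occurs below $\pi$.
\end{abstract}
\maketitle

\section*{Introduction}

\textbf{General introduction.}
The solution of a linear equation $U'=AU$ has two classical exponential representations.
Magnus \cite{M} (1954) writes it as the exponential of an infinite series.
Fer \cite{F} (1958) writes it as an infinite product of exponentials: he splits off the factor $\exp\int A$, and repeats the procedure with the equation satisfied by the remaining factor.
Every step doubles the order of the approximation, and for skew-adjoint $A$ every partial product is unitary.
For the use of the Fer expansion in numerical analysis see Iserles \cite{I} and Iserles, Munthe-Kaas, N\o rsett, Zanna \cite{IMNZ}; for magnetic resonance see Madhu, Kurur \cite{MK}.

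The convergence radius of an expansion, for a given class of generators, is the supremum of those $\rho$ for which $\int\|A\|<\rho$ guarantees convergence in norm.
For the Magnus expansion it is known.
It is $\pi$ for Hilbert space operators, and also for skew-adjoint ones, see Moan, Niesen \cite{MN}, Casas \cite{C}, Lakos \cite{L2}.
It is $2$ for general Banach algebras, see Moan, Oteo \cite{MO}, Lakos \cite{L1}.

\medskip
\textbf{Introduction to the convergence problem.}
Much less is known about the Fer expansion.
Blanes, Casas, Oteo, Ros \cite{BCOR} (1998) prove convergence for $\int\|A\|<0.8604$ in general, and for $\int\|A\|<2$ in the skew-adjoint case.
Bagnasacco, Giovannetti \cite{BG1} (2026) raise the second constant to about $2.6058$.
These estimates do not depend on the dimension, and all of them stay below the Magnus radius.
For $2\times2$ skew-adjoint matrices, Bagnasacco, Giovannetti \cite{BG2} (2026) reach about $6.2106$.
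Their argument uses the geometry of $\mathfrak{su}(2)\simeq\mathbb R^3$, through the closed form of the recursion given by Bagnasacco, Burgarth, Giovannetti, Yuasa \cite{BBGY}.
To our knowledge, no upper bound has been obtained in the skew-adjoint case.

This leaves two basic questions about unitary evolutions.
Does the Fer expansion converge throughout the range in which the Magnus expansion is guaranteed to converge?
Can it diverge at all?
We answer both in the affirmative.

\medskip
\textbf{Outline of content.}
Our results are the boldface entries of the following table.
\[
\begin{array}{l|c|c}
\text{generators}&\text{Magnus radius}&\text{Fer radius }\rho\\\hline
\text{skew-adjoint Hilbert space operators}&\pi&\mathbf{3.15}\le\rho\le\mathbf{11.35}\\
\text{arbitrary Hilbert space operators}&\pi&0.8604\le\rho\le\mathbf{3.03}\\
\text{Banach algebra valued measures}&2&0.8604\le\rho\le\mathbf{2}
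\end{array}
\]
In Section \ref{sec:conv} we reduce one Fer step to an extremal problem for band-limited functions, and solve that problem accurately enough to pass $\pi$ (Theorem \ref{th:conv}).
In Section \ref{sec:div} we show that one Fer step can be inverted on a space of twice the dimension, and that the inversion shortens long generators.
A generator which is its own preimage in this sense has a divergent expansion (Theorem \ref{th:div}).
Section \ref{sec:gen} treats generators which are not skew-adjoint (Theorems \ref{th:hilb} and \ref{th:ban}).

We do not determine the exact radii.
The divergent examples are infinite dimensional; their consequence for matrices is Corollary \ref{cor:matrix}.

\medskip
\textbf{General notation and terminology.}
A generator is a Bochner integrable function $A$ on a possibly unbounded interval, with values in a unital Banach algebra.
Except in Subsection \ref{ss:ban}, this is the algebra of bounded operators on a complex Hilbert space.
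We call $\int\|A\|$ the cumulative norm.
The propagator $U$ solves $U'=AU$ and equals $1$ at the left endpoint.
Put
\[
R(F)A=\e^{-F}A\e^{F}-\int_0^1\e^{-sF}A\e^{sF}\dd s .
\]
The Fer recursion is
\begin{equation}\label{eq:fer}
A_1=A,\qquad F_n(t)=\int^tA_n,\qquad A_{n+1}(t)=R(F_n(t))A_n(t),
\end{equation}
where the integrals start at the left endpoint.
Let $U_n$ be the propagator of $A_n$, and let $K_n(t)=\int^t\|A_n\|$.
The formula for the derivative of the exponential gives $U_n=\e^{F_n}U_{n+1}$, hence
\[
U=P_nU_{n+1},\qquad\text{where}\quad P_n=\e^{F_1}\cdots\e^{F_n},\quad P_0=1 .
\]
Unless a time is indicated, $F_n,K_n,P_n,U_n$ will stand for the limits at the right endpoint.
The Fer expansion converges if $P_n\to U$ in norm.
If $A$ is skew-adjoint, then so is every $A_n$, and
\begin{equation}\label{eq:err}
\|U-P_n\|=\|U_{n+1}-1\|\le K_{n+1}.
\end{equation}

Two properties follow from \eqref{eq:fer} by induction.

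(T) \emph{Time changes.}
If $\vartheta$ is a nondecreasing $C^1$ map onto the interval of $A$, then the Fer iterates of $\vartheta'\cdot(A\circ\vartheta)$ are $\vartheta'\cdot(A_n\circ\vartheta)$.
Thus the final values $F_n,K_n,U_n$ do not change.
Neither do they change if an interval is added on which $A=0$.

(I) \emph{Intertwining.}
If $S$ is a constant bounded operator and $\tilde A(t)S=SA(t)$, then $\tilde A_n(t)S=SA_n(t)$, $\tilde F_nS=SF_n$ and $\tilde U_nS=SU_n$.

\section{The spectral approach to convergence}\label{sec:conv}

\subsection{Reduction to a scalar problem}
Let $\mathcal B$ be the set of functions
\[
\varphi(s)=\int_{[-1,1]}\e^{\ii as}\dd\nu(a),
\]
where $\nu$ is a complex measure of total variation at most $1$. For $x\ge0$, let
\begin{equation}\label{eq:m}
m(x)=2\sup_{\varphi\in\mathcal B}\left(|\varphi(0)|^2-\int_0^1|\varphi(xs)|^2\dd s\right).
\end{equation}
Then $0\le m\le2$.
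The class $\mathcal B$ is preserved by $\varphi(s)\mapsto\varphi(cs)$ for $0\le c\le 1$, so $m$ is nondecreasing.

\begin{lemma}\label{lem:step}
If $F$ and $A$ are skew-adjoint operators, then
\[\|R(F)A\|\le m(\|F\|)\,\|A\|.\]
\end{lemma}
\begin{proof}
We can assume $x=\|F\|>0$. The operator $R(F)A$ is unitarily equivalent to
\[C=A-\int_0^1\e^{sF}A\e^{-sF}\dd s.\]
As $C$ is skew-adjoint, it is enough to estimate $\langle Cv,v\rangle$ for unit vectors $v$.
Let $\Pi_s$ be the orthogonal projection onto the line spanned by $\e^{-sF}v$. Then
\[\langle Cv,v\rangle=\tr(AD),\qquad D=\Pi_0-\int_0^1\Pi_s\dd s.\]
The self-adjoint trace class operator $D$ has trace $0$.
Its quadratic form is nonpositive on $v^\perp$, so it has at most one positive eigenvalue, counted with multiplicity.
Hence its trace norm is $2\sup_{\|w\|\le1}\langle Dw,w\rangle$.
Now
\[\langle Dw,w\rangle=|\varphi(0)|^2-\int_0^1|\varphi(xs)|^2\dd s,\qquad\varphi(s)=\langle\e^{-sF/x}v,w\rangle,\]
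and $\varphi\in\mathcal B$ by the spectral theorem.
\end{proof}

We will use the function
\[
\zeta(\theta)=1-\int_0^1\e^{\ii\theta s}\dd s=1-\frac{\sin\theta}\theta-\ii\,\frac{1-\cos\theta}\theta .
\]

\begin{lemma}\label{lem:soft}
(a) We have $m(x)\le x$. The function $xm(x)+x^2$ is convex, and the function $xm(x)-2x$ is nonincreasing.

(b) If $0<x\le1$, then
\[m(x)\le|\zeta(2x)|\le x-\frac{x^3}9+\frac{x^5}{90}.\]
\end{lemma}
\begin{proof}
Let $\varphi\in\mathcal B$. At the points where $\varphi\neq0$,
\begin{equation}\label{eq:bern}
|\varphi|^2+\bigl(|\varphi|'\bigr)^2\le1 .
\end{equation}
Indeed, we can multiply $\varphi$ by a unimodular constant so that it is positive at the point $s$ in question.
Write $\mathrm d\nu=\e^{\ii\delta(a)}\dd|\nu|$. Then, at $s$,
\[
(|\varphi|,|\varphi|')=(\Rea\varphi,\Rea\varphi')=\int\bigl(\cos(as+\delta(a)),\,-a\sin(as+\delta(a))\bigr)\dd|\nu|(a),
\]
and this vector lies in the unit disk.
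In particular, $|(|\varphi|^2)'|\le1$ everywhere.

(a) The function $xm(x)$ is the supremum of the functions $f(x)=2x|\varphi(0)|^2-2\int_0^x|\varphi|^2$.
Each of them satisfies $f(0)=f'(0)=0$, $f'\le2$ and $|f''|\le2$.
This implies the three statements.

(b) By \eqref{eq:bern}, $\arccos|\varphi|$ is $1$-Lipschitz.
Put $\alpha=\arccos|\varphi(0)|$ and $\beta=\frac\pi2-\alpha$.
Then $|\varphi(s)|\ge\cos(\alpha+s)\geq0$ for $0\le s\le\beta$.
If $\beta\ge x$, then twice the bracket in \eqref{eq:m} is at most
\[\cos2\alpha-\int_0^1\cos(2\alpha+2xs)\dd s=\Rea\bigl(\e^{2\ii\alpha}\zeta(2x)\bigr)\le|\zeta(2x)|.\]
If $\beta<x$, then it is at most $2\sin^2\beta-\frac2x\int_0^\beta\sin^2s\dd s$.
This expression increases with $\beta\in[0,x]$, because $\tan\beta\le\tan x\le2x$.
At $\beta=x$ it is the expression already estimated.
Finally, by an alternating power series,
\[
|\zeta(2x)|^2=1-\frac{\sin2x}x+\frac{\sin^2x}{x^2}\le x^2-\frac{2x^4}9+\frac{x^6}{45}\le\left(x-\frac{x^3}9+\frac{x^5}{90}\right)^2.\qedhere
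\]
\end{proof}

\begin{note}
Inequality \eqref{eq:bern} is a case of the Bernstein--Szeg\H o inequality; in physics it is familiar from Mandelstam, Tamm \cite{MT}.
The quantity $|\zeta(2x)|$ is the exact weight $\eta(x)$ found for $\mathfrak{su}(2)$ in \cite{BG2}.
\end{note}

\subsection{Test functions with three frequencies}
For larger $x$ we use the functions $p+q\cos(s+\alpha)$.
They belong to $\mathcal B$ if $p,q\geq 0$ and $p+q=1$, so they bound $m$ from below.
The next lemma shows that they also bound it from above.

\begin{lemma}\label{lem:cert}
Let $0<x\le\pi$, $0\le p\le\frac25$, $q=1-p$ and $\alpha\in\mathbb R$. Put
\[z_1=\e^{\ii\alpha}\zeta(x),\qquad z_2=\tfrac12\e^{2\ii\alpha}\zeta(2x),\]
\[E_0=q\Rea z_1,\qquad E_1=|pz_1+qz_2|,\qquad \Lambda=2pq\Rea z_1+q^2\Rea z_2 .\]
If $\Lambda>0$ and $0\le2pE_0\le \Lambda$, then
\[2\Lambda\le m(x)\le\frac{2\max(E_0^2,E_1^2)}\Lambda.\]
\end{lemma}
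\begin{proof}
Let
\[h(s)=p+q\cos(xs+\alpha),\qquad c=h(0),\qquad E(a)=c-\int_0^1h(s)\e^{\ii as}\dd s.\]
Direct integration gives
\[c^2-\int_0^1h^2=\Lambda,\qquad E(0)=E_0,\qquad\e^{\ii\alpha}E(x)=pz_1+qz_2 .\]
The first identity yields the lower bound. For the upper bound we claim that
\begin{equation}\label{eq:ends}
|E(a)|\le E_*:=\max(|E_0|,E_1)\qquad\text{for }|a|\le x.
\end{equation}

We have
\[
|E(a)|^2=c^2-2\int_0^1k(s)\cos as\dd s,\qquad k(s)=ch(s)-\int_0^{1-s}h(u)h(u+s)\dd u .
\]
The last integral equals
\begin{multline*}
p^2(1-s)+\frac{pq}x\bigl(\sin(x-xs+\alpha)-\sin\alpha+\sin(x+\alpha)-\sin(xs+\alpha)\bigr)\\
+\frac{q^2}2(1-s)\cos xs+\frac{q^2}{4x}\bigl(\sin(2x-xs+2\alpha)-\sin(xs+2\alpha)\bigr).
\end{multline*}
Therefore, with constants $C_0,C_1,C_2$,
\[k(s)=C_0+p^2s+\left(C_1+\tfrac12q^2s\right)\cos xs+C_2\sin xs .\]
Here $C_0=p\bigl(c-\int_0^1h\bigr)=pE_0$ and $C_0+C_1=k(0)=\Lambda$.
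The hypothesis gives $0\le C_0\le C_1$.
For $0<s<1$ and $t=xs\in(0,\pi)$,
\[
\sin^2t\cdot\frac{\mathrm d}{\mathrm ds}\,\frac{k(s)}{\sin xs}
=-x(C_1+C_0\cos t)+p^2(\sin t-t\cos t)-\frac{q^2}2(t-\sin t\cos t).
\]
This is nonpositive, because $p^2\le\frac12q^2$, $\sin t-t\cos t\geq0$, and
\[(t-\sin t\cos t)-(\sin t-t\cos t)=(1+\cos t)(t-\sin t)\ge0 .\]
As $k(0)>0$, there is an $s_0\in(0,1]$ such that $k\ge0$ on $(0,s_0)$ and $k\le0$ on $(s_0,1)$.
For $0<a<x$,
\begin{equation}\label{eq:quot}
\frac1{2\sin as_0}\,\frac{\mathrm d}{\mathrm da}|E(a)|^2=\int_0^1s\,k(s)\,\frac{\sin as}{\sin as_0}\dd s .
\end{equation}
Since $t\cot t$ decreases on $(0,\pi)$, the quotient under the integral increases with $a$ if $s<s_0$, and decreases with $a$ if $s>s_0$.
Hence \eqref{eq:quot} is nondecreasing in $a$.
The derivative of $|E|^2$ can thus change sign on $(0,x)$ only from negative to positive, so the maximum of $|E|$ on $[0,x]$ is taken at an endpoint.
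As $|E|$ is even, \eqref{eq:ends} follows.

Now let $\varphi\in\mathcal B$, and let $N$ be the norm of $s\mapsto\varphi(xs)$ in $L^2[0,1]$.
We have
\[c\varphi(0)-\int_0^1h(s)\varphi(xs)\dd s=\int E(xa)\dd\nu(a).\]
By \eqref{eq:ends} and two applications of the Cauchy--Schwarz inequality,
\[
c^2|\varphi(0)|^2\le\bigl(E_*+\|h\|_2N\bigr)^2\le\bigl(\Lambda+\|h\|_2^2\bigr)\left(\frac{E_*^2}\Lambda+N^2\right)=c^2\left(\frac{E_*^2}\Lambda+N^2\right).
\]
Since $c^2\ge \Lambda>0$, we obtain $|\varphi(0)|^2-N^2\le E_*^2/\Lambda$.
\end{proof}

\subsection{Convergence beyond $\pi$}
Let $\Psi(x)=\int_0^xm$.

\begin{lemma}\label{lem:num}
$\Psi(\pi)\le3.1365$ and $\Psi(3.15)\le3.1485$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:soft}(b),
\[\Psi(1)\le\frac12-\frac1{36}+\frac1{540}<0.4741,\qquad m(1)\le|\zeta(2)|<0.894=:m_1 .\]
We apply Lemma \ref{lem:cert} with the parameters below.
The first three columns are exact. The next three are values of the explicit formulas of that lemma, rounded to five decimals.
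\[
\begin{array}{c|cc|ccc|c}
x&p&\alpha&E_0&E_1&\Lambda&m_x\\\hline
1.25&0&0.38&0.42680&0.52383&0.52383&1.048\\
1.50&0&0.30&0.50312&0.58055&0.58053&1.162\\
1.75&0&0.23&0.57969&0.61575&0.61574&1.232\\
2.00&0.065&0.20&0.63127&0.63121&0.63122&1.263\\
2.25&0.192&0.22&0.64344&0.64413&0.64399&1.289\\
2.50&0.273&0.23&0.65781&0.65832&0.65818&1.317\\
2.75&0.325&0.23&0.67369&0.67353&0.67357&1.348\\
3.00&0.363&0.24&0.69008&0.68989&0.68996&1.381\\
\pi&0.377&0.24&0.69942&0.69954&0.69950&1.400
\end{array}
\]
In every row the hypotheses hold and $2\max(E_0^2,E_1^2)/\Lambda\le m_x$. Thus $m(x)\le m_x$.

Let $a<b$ be consecutive nodes among $1,1.25,\ldots,3,\pi$.
Let $\ell$ be the linear function with values $m_a,m_b$ at $a,b$, and let $\sigma>0$ be its slope.
The convex function $xm(x)+x^2$ lies below the chord of the quadratic polynomial $x\ell(x)+x^2$ over $[a,b]$. That is,
\[xm(x)\le x\ell(x)+(1+\sigma)(x-a)(b-x).\]
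Dividing by $x\ge a$ and integrating, we find
\[
\int_a^bm\le(b-a)\frac{m_a+m_b}2+\frac{(b-a)^2\,(b-a+m_b-m_a)}{6a}.
\]
Over the nine intervals, the first terms add up to less than $2.6461$, and the second terms to less than $0.0163$.
Hence $\Psi(\pi)\le0.4741+2.6461+0.0163=3.1365$.

By Lemma \ref{lem:soft}(a), $3.15\,m(3.15)\le1.4\pi+2(3.15-\pi)$, so $m(3.15)<1.41$.
Hence $\Psi(3.15)\le3.1365+0.0085\cdot1.41<3.1485$.
\end{proof}

\begin{theorem}\label{th:conv}
Let $A$ be a skew-adjoint generator on any Hilbert space, and assume $K=\int\|A\|\le3.15$.
Then its Fer expansion converges. More precisely,
\[\|U-\e^{F_1}\cdots\e^{F_n}\|\le\Psi^{\circ n}(K),\]
and the iterates $\Psi^{\circ n}(K)$ tend to $0$ doubly exponentially.
\end{theorem}
\begin{proof}
We have $\|F_n(t)\|\le K_n(t)$, and $m$ is nondecreasing.
Thus Lemma \ref{lem:step} gives $K_{n+1}'(t)\le m(K_n(t))K_n'(t)$ almost everywhere, and so $K_{n+1}\le\Psi(K_n)$.
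With \eqref{eq:err}, this proves the error bound.
The function $\Psi$ is convex and $\Psi(0)=0$.
By Lemma \ref{lem:num}, $\Psi(x)\le\frac{3.1485}{3.15}x$ on $[0,3.15]$, so the iterates tend to $0$.
The rate follows from $\Psi(x)\le x^2/2$.
\end{proof}

\begin{note}
Iterating a scalar majorant of $K_n$ is the method of \cite{BCOR}.
The constant $2$ obtained there corresponds to $m(x)\le x$.
The constant of \cite{BG1} corresponds to $m(x)\le2\int_0^1\sin\min(xs,\frac\pi2)\dd s$, where each conjugation in $R(F)$ is estimated separately.
Our gain comes from estimating them together.
\end{note}

\section{The dilation approach to divergence}\label{sec:div}

\subsection{Inverting one Fer step}
Let $r=2.2467047\ldots$ be the least positive solution of $\tan2r=2r$, and put
\[
\kappa=\frac{1-\cos2r}{2r}-\sin2r=1.24701\ldots,\qquad L_*=\frac{r\kappa}{\kappa-1}=11.342\ldots .
\]
The essential fact is that $\kappa>1$.
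For an operator $W$ on a Hilbert space $\mathfrak H$, let
\[\JJ(W)=\begin{pmatrix}0&W\\-W^*&0\end{pmatrix}.\]
This is a skew-adjoint operator on $\mathfrak H\oplus\mathfrak H$ of norm $\|W\|$, and it is real linear in $W$.
If $V(t)$ is an absolutely continuous path of unitaries and $J(t)=\JJ(V(t))$, then
\begin{equation}\label{eq:J}
J^2=-1,\qquad JJ'=-J'J=\begin{pmatrix}V'V^*&0\\0&-V^*V'\end{pmatrix}.
\end{equation}

\begin{lemma}\label{lem:dil}
Let $B$ be a skew-adjoint generator on $\mathfrak H$, defined on $[0,b)$ with $b\le\infty$.
Let $V$ solve $V'=(r\kappa)^{-1}BV$, $V(0)=1$.
Define a skew-adjoint generator on $\mathfrak H\oplus\mathfrak H$ by
\begin{equation}\label{eq:dil}
A(t)=r\JJ(1)\quad(0\le t<1),\qquad A(t+1)=\kappa^{-1}\JJ(B(t)V(t))\quad(0\le t<b).
\end{equation}
Then $\int\|A\|=r+\kappa^{-1}\int\|B\|$, the final value $F_1$ satisfies $F_1^2=-r^2$, and
\[
A_2(t)=0\quad(0\le t<1),\qquad A_2(t+1)=\begin{pmatrix}B(t)&0\\0&-V(t)^*B(t)V(t)\end{pmatrix}\quad(0\le t<b).
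\]
\end{lemma}
\begin{proof}
The cumulative norm is as stated because $V$ is unitary.
On $[0,1)$ the generator commutes with its integral, so $A_2=0$ there.
Afterwards $A(t+1)=rJ'(t)$ and $F_1(t+1)=rJ(t)$, where $J=\JJ(V)$.
By \eqref{eq:J},
\[\e^{-srJ}J'\e^{srJ}=\e^{-2srJ}J'=(\cos2rs-J\sin2rs)J'.\]
Therefore
\[
R(rJ)(rJ')=r\left(\cos2r-\frac{\sin2r}{2r}\right)J'+r\left(\frac{1-\cos2r}{2r}-\sin2r\right)JJ'.
\]
The first bracket vanishes by the choice of $r$, and the second one is $\kappa$.
It remains to use \eqref{eq:J} and $r\kappa V'=BV$.
\end{proof}

\begin{note}
Up to normalization, the two brackets are the coefficients of the $\mathfrak{su}(2)$ recursion of \cite{BBGY}.
The same computation applies here because it uses only that $J$ and $J'$ anticommute.
\end{note}

Thus every skew-adjoint generator of cumulative norm $L$ is a direct summand of the Fer iterate of a generator of cumulative norm $r+L/\kappa$.
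The map $L\mapsto r+L/\kappa$ is an increasing contraction, and its fixed point is $L_*$.

\begin{cor}\label{cor:matrix}
For every $n\ge1$ there is a generator with values in the skew-adjoint $2^n\times2^n$ matrices such that
\[\int\|A\|<L_*\qquad\text{and}\qquad\|U-\e^{F_1}\cdots\e^{F_n}\|=2 .\]
\end{cor}
\begin{proof}
Start with the scalar generator $\ii\pi$ on $[0,1)$, whose propagator ends at $-1$.
Apply Lemma \ref{lem:dil} $n$ times.
The cumulative norm stays below $L_*$.
By (T) and (I), $-1$ is an eigenvalue of $U_{n+1}$. Now use \eqref{eq:err}.
\end{proof}

\subsection{A self-similar generator}
Let $\mathfrak H=\ell^2$, with orthonormal basis $e_0,e_1,\ldots$.
We identify $\mathfrak H\oplus\mathfrak H$ with $\mathfrak H$ through the Cuntz isometries $S_0e_k=e_{2k}$ and $S_1e_k=e_{2k+1}$.
Then $S_0$ is the inclusion of the first summand, and $\JJ(W)=S_0WS_1^*-S_1W^*S_0^*$ acts on $\mathfrak H$ itself.

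\begin{theorem}\label{th:div}
There is a skew-adjoint generator $A$ on $\ell^2$, defined on $[0,1]$ and infinitely differentiable in operator norm, such that $\int\|A\|=L_*$ and
\[\|P_ne_0-P_{n-1}e_0\|=2\sin\frac r2=1.803\ldots\qquad\text{for all }n\ge1 .\]
In particular, its Fer product diverges even in the strong operator topology.
\end{theorem}
\begin{proof}
We first work on $[0,\infty)$, and ask for \eqref{eq:dil} with $B=A$:
\begin{equation}\label{eq:delay}
A|_{[0,1)}=r\JJ(1),\qquad A(t+1)=\kappa^{-1}\JJ(A(t)V(t)),\qquad V'=(r\kappa)^{-1}AV,\quad V(0)=1 .
\end{equation}
If $A$ is known on $[0,k)$, then these equations determine $V$ on $[0,k]$, and then $A$ on $[0,k+1)$.
So there is a unique solution.
It is skew-adjoint, and $\|A(t)\|=r\kappa^{-k}$ on $[k,k+1)$. Hence $\int\|A\|=L_*$.

By Lemma \ref{lem:dil}, $A_2=0$ on $[0,1)$ and $A_2(t+1)S_0=S_0A(t)$.
By (T) and (I), the final values satisfy $F_{n+1}S_0=S_0F_n$ for all $n\geq1$.
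As $S_0e_0=e_0$, it follows that
\[(\e^{F_n}-1)e_0=S_0^{n-1}(\e^{F_1}-1)e_0 .\]
The operator $F_1$ is skew-adjoint and $F_1^2=-r^2$, so $\e^{F_1}-1$ is $2\sin\frac r2$ times a unitary.
Since $P_n-P_{n-1}=P_{n-1}(\e^{F_n}-1)$, the asserted equality follows.

It remains to make the generator smooth. It is smooth on each interval $(k,k+1)$. We claim that, for every $j\geq0$, the numbers
\[b_{j,k}=\kappa^k\sup_{(k,k+1)}\|A^{(j)}\|\]
are bounded in $k$.
This is true for $j=0$. Assume it for all orders below $j$.
For $1\le l\le j$, the operator $V^{(l)}V^*$ is a fixed noncommutative polynomial without constant term in $A,\ldots,A^{(l-1)}$.
Hence $\|V^{(l)}\|=O(\kappa^{-k})$ on $(k,k+1)$.
The Leibniz rule applied to \eqref{eq:delay} now gives $b_{j,k+1}\le b_{j,k}+O(\kappa^{-k})$, which proves the claim.

Choose a smooth nondecreasing function $\chi$ on $[0,1]$ which is $0$ near $0$ and $1$ near $1$.
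Put $u_k=\frac k{k+1}$ and
\[\vartheta(u)=k+\chi\bigl((k+1)(k+2)(u-u_k)\bigr)\qquad\text{for }u_k\le u\le u_{k+1}.\]
The generator $\vartheta'\cdot(A\circ\vartheta)$ vanishes near every $u_k$, so it is smooth on $[0,1)$.
Its $j$th derivative is $O(k^{2j+2}\kappa^{-k})$ on $[u_k,u_{k+1}]$ as $k\to\infty$.
Hence it extends smoothly to $[0,1]$.
By (T), it has the same cumulative norm and the same Fer factors as $A$.
\end{proof}

\begin{remark}
By Corollary \ref{cor:matrix}, no error bound independent of the dimension can tend to $0$ for cumulative norm $L_*$, even if only matrices are considered.
We have not decided whether the Fer expansion can diverge for skew-adjoint matrices of one fixed size.
\end{remark}

\section{The Fer expansion without unitarity}\label{sec:gen}

Without unitarity it is enough to follow terms of lowest degree.
The Fer step $A\mapsto A_2$ is an entire map on the Banach space of generators, and its Taylor expansion begins with the quadratic term
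\[Q(A)(t)=\frac12\left[A(t),\int^tA\right].\]
Let $G_n(A)$ be the integral of $Q^{\circ(n-1)}(A)$ over the whole interval.
This is the lowest order part of $F_n$; it is homogeneous of degree $2^{n-1}$.
Properties (T) and (I) also hold for the iterates of $Q$.

\subsection{Hilbert space operators}

\begin{lemma}\label{lem:semi}
There is a continuous skew-adjoint generator $B$ on $\ell^2$, defined on $[0,\pi)$, such that $\|B(t)\|\le1$ and $\|G_n(B)\|\ge2$ for all $n\geq1$.
\end{lemma}
\begin{proof}
Put $\tau(t)=t-\sin t$. This is an increasing bijection of $[0,\pi)$, and $\tau(t)<t$ for $t>0$.
Consider the equations
\begin{equation}\label{eq:semi}
B(t)=\JJ\Bigl(\bigl(\cos\tfrac t2-\sin\tfrac t2\,B(\tau(t))\bigr)V(t)\Bigr),\qquad V'(t)=-\tfrac12B(\tau(t))V(t),\quad V(0)=1 .
\end{equation}
If $B$ is skew-adjoint and $\|B\|\le1$, then $V$ is unitary and $\|\cos\frac t2-\sin\frac t2\,B\|\le1$.
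So the right side of the first equation maps the set of continuous skew-adjoint functions bounded by $1$ into itself.
On $[0,\frac12]$ this map is a contraction in the supremum norm, with constant at most $\sin\frac14+\frac14<\frac12$.
Its fixed point solves \eqref{eq:semi} there.
If $B$ is known on $[0,b]$, then \eqref{eq:semi} extends it to $[0,\tau^{-1}(b)]$.
These intervals exhaust $[0,\pi)$.

Let $J=\JJ(V)$. By \eqref{eq:semi}, $\int_0^tB=2\sin\frac t2\cdot J(t)$.
In particular, $\|G_1(B)\|=2$.
By \eqref{eq:J}, $Q(B)(t)=-4\sin^2\frac t2\cdot J(t)J'(t)$, and therefore
\[Q(B)(t)\,S_0=S_0\cdot2\sin^2\tfrac t2\,B(\tau(t))=S_0\cdot\tau'(t)B(\tau(t)).\]
By (T) and (I), $G_{n+1}(B)S_0=S_0G_n(B)$. Thus $\|G_n(B)\|$ is nondecreasing in $n$.
\end{proof}

\begin{note}
The radius $2\sin\frac t2$ describes the semicircle of Dido's problem, seen from one of its ends.
It is also the small amplitude limit, after rescaling, of the extremal profile in \cite{BG2}.
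\end{note}

\begin{theorem}\label{th:hilb}
There is a generator with values in the bounded operators on a Hilbert space such that $\int\|A\|<3.03$ and the sequence $P_n$ has no limit in norm.
\end{theorem}
\begin{proof}
Let
\[X=\begin{pmatrix}2&0\\0&-2\end{pmatrix},\qquad N=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\psi(\theta)=\e^{-\theta}-\frac{1-\e^{-\theta}}\theta .\]
The matrix $R(X)N$ has zero diagonal, and off-diagonal entries $\psi(4)$ and $\psi(-4)$.
Its square is $\psi(4)\psi(-4)=-g^2$, where $g=3.0588\ldots$.
So $Y=g^{-1}R(X)N$ satisfies $Y^2=-1$.

Take $B$ from Lemma \ref{lem:semi}. For $z\in\mathbb C$, define a generator on $\mathbb C^2\otimes\ell^2$ by
\[A^z(t)=X\otimes1\quad(-1\le t<0),\qquad A^z(t)=\frac zg\,N\otimes B(t)\quad(0\le t<\pi).\]
All its Fer data are entire functions of $z$.
The iterate $A^z_2$ vanishes on $[-1,0)$, and equals $z\,Y\otimes B+O(z^2)$ on $[0,\pi)$.
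Hence, with $d=2^{n-1}$ and $n\geq1$,
\[F^z_{n+1}=z^d\,Y^d\otimes G_n(B)+O(z^{d+1}),\qquad P^z_n=\e^X\otimes1+O(z).\]
For $n\ge2$ we have $Y^d=\pm1$, so
\[P^z_{n+1}-P^z_n=\pm z^d\,\e^X\otimes G_n(B)+O(z^{d+1}).\]
Cauchy's estimate gives $\max_{|z|=1}\|P^z_{n+1}-P^z_n\|\ge2\e^2$.

Let $A(t)$ be the operator of multiplication by $z\mapsto A^z(t)$ on the space of square integrable $\mathbb C^2\otimes\ell^2$-valued functions on the unit circle.
Its partial products are the multiplications by $z\mapsto P^z_n$, so they do not form a Cauchy sequence.
Its cumulative norm is at most $2+\pi/g=3.027\ldots$.
\end{proof}

As $3.03<\pi$, the Magnus expansion of this generator converges.
In particular, skew-adjointness cannot be omitted from Theorem \ref{th:conv}.

\subsection{Banach algebras}\label{ss:ban}
Recursion \eqref{eq:fer} makes sense for any continuous path $F_1$ of finite variation starting at $0$, in the Stieltjes form $\mathrm dF_{n+1}=R(F_n)\dd F_n$.
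The cumulative norm is then the total variation of $F_1$.
We use the totally noncommutative measure by which Lakos \cite{L1} shows that the Magnus radius $2$ is sharp.
Let $\mathfrak F$ be the $\ell^1$-sum of the spaces $L^1([0,2)^k)$, $k\ge0$, with the product $(f\tilde f)(u,v)=f(u)\tilde f(v)$.
It is a graded Banach algebra.
Let $Z(t)$ be the indicator function of $[0,t)$, placed in degree $1$.
The path $Z$ has total variation $2$ on $[0,2]$.

\begin{theorem}\label{th:ban}
For $F_1(t)=Z(t)$, $0\le t\le2$, we have $\|P_n-P_{n-1}\|\ge2$ for all $n\geq1$.
\end{theorem}
\begin{proof}
Let $d=2^{n-1}$.
By induction with the formula for $Q$, $F_n(t)$ has no components of degree below $d$, and its component of degree $d$ is $f_n$ times the indicator function of $[0,t)^d$, where
\[f_1=1,\qquad f_{n+1}(u,v)=\tfrac12\operatorname{sgn}(\max u-\max v)\,f_n(u)f_n(v)\qquad(u,v\in[0,2)^d).\]
Here $\max u$ is the largest coordinate of $u$.
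Thus $|f_n|=2^{1-d}$ almost everywhere, and $\|f_n\|=2^{1-d}\cdot2^d=2$.
The component of degree $d$ of $P_n-P_{n-1}=P_{n-1}(\e^{F_n}-1)$ is also $f_n$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BBGY} L. Bagnasacco, D. Burgarth, V. Giovannetti, K. Yuasa,
\emph{Fer expansion of driven spins: closed-form recursion and no-go theorems for termination}, arXiv:2610.27979.
\bibitem{BG1} L. Bagnasacco, V. Giovannetti,
\emph{Improved convergence radius of the Fer expansion for Hermitian generators}, arXiv:2609.28302.
\bibitem{BG2} L. Bagnasacco, V. Giovannetti,
\emph{Fer expansion converges almost twice as far as Magnus for qubits}, arXiv:2611.18249.
\bibitem{BCOR} S. Blanes, F. Casas, J. A. Oteo, J. Ros,
\emph{Magnus and Fer expansions for matrix differential equations: the convergence problem}, J. Phys. A 31 (1998), 259--268.
\bibitem{C} F. Casas,
\emph{Sufficient conditions for the convergence of the Magnus expansion}, J. Phys. A 40 (2007), 15001--15017.
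\bibitem{F} F. Fer,
\emph{R\'esolution de l'\'equation matricielle $\dot U=pU$ par produit infini d'exponentielles matricielles}, Acad. Roy. Belg. Bull. Cl. Sci. 44 (1958), 818--829.
\bibitem{I} A. Iserles,
\emph{Solving linear ordinary differential equations by exponentials of iterated commutators}, Numer. Math. 45 (1984), 183--199.
\bibitem{IMNZ} A. Iserles, H. Z. Munthe-Kaas, S. P. N\o rsett, A. Zanna,
\emph{Lie-group methods}, Acta Numer. 9 (2000), 215--365.
\bibitem{L1} Gy. Lakos,
\emph{Convergence estimates for the Magnus expansion I. Banach algebras}, arXiv:1709.01791.
\bibitem{L2} Gy. Lakos,
\emph{Convergence estimates for the Magnus expansion II. $C^*$-algebras}, arXiv:1910.03328.
\bibitem{MK} P. K. Madhu, N. D. Kurur,
\emph{Fer expansion for effective propagators and Hamiltonians in NMR}, Chem. Phys. Lett. 418 (2006), 235--238.
\bibitem{M} W. Magnus,
\emph{On the exponential solution of differential equations for a linear operator}, Comm. Pure Appl. Math. 7 (1954), 649--673.
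\bibitem{MT} L. Mandelstam, I. Tamm,
\emph{The uncertainty relation between energy and time in non-relativistic quantum mechanics}, J. Phys. USSR 9 (1945), 249--254.
\bibitem{MN} P. C. Moan, J. Niesen,
\emph{Convergence of the Magnus series}, Found. Comput. Math. 8 (2008), 291--301.
\bibitem{MO} P. C. Moan, J. A. Oteo,
\emph{Convergence of the exponential Lie series}, J. Math. Phys. 42 (2001), 501--508.
\end{thebibliography}
\end{document}
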